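\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\CC}{\mathrm{CC}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\mm}{\mathrm{mm}}
\newcommand{\mwm}{\mathrm{mwm}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\drop}{\mathrm{drop}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\compstable}{{\rm Compute-Stable}}
\newcommand{\compmatch}{{\rm Compute-Matching}}
\newcommand{\compassign}{{\rm Compute-Assignment}}

\begin{document}
\title{An Unfolding Theorem for Bipartite Matchings\\ and Comparator Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\CC$ be the class of problems decided by uniform comparator circuits of
polynomial size. We turn the unfolded graphs of Kao, Lam, Sung, and Ting into
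stable marriage instances whose size does not depend on the edge weights. With
them we prove that maximum bipartite matching is in $\CC$, which answers the
bipartite case of a question of Cook, Filmus, and L\^e. We further prove that
finding the lexicographically first perfect matching of a bipartite graph is
$\CC$-complete. So is the assignment problem with binary weights, provided
that the optimum survives inverse-polynomial relative changes in the weights.
Every instance with nonzero weights has this property with high probability
after a slight random perturbation.
\end{abstract}

\section{Introduction}
Throughout, $G=(X,Y,E)$ is a bipartite graph with $n$ nodes and $m$ edges
$e_1,\ldots,e_m$, and each edge $e$ has a nonzero integer weight $w(e)$. We
write $\mm(G)$ for the largest size of a matching and $\mwm(G)$ for the
largest weight of one. The {\it assignment problem} asks for a perfect
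matching of maximum weight. A perfect matching $M$ is {\it lexicographically
first} if, for every other perfect matching $M'$, the lowest-numbered edge of
the symmetric difference $M\sd M'$ lies in $M$. For $\delta>0$, we say that
$G$ has {\it margin} $\delta$ if it has a perfect matching $M^*$ such that
\[
 w(M^*)-w(M)\ \ge\ \delta\max_{e\in M\sd M^*}|w(e)|
 \qquad\mbox{for every perfect matching } M\ne M^*.
\]
This holds, for example, if $M^*$ stays optimal whenever each $w(e)$ is
changed by at most $\delta|w(e)|$. The weights themselves may range over any
number of orders of magnitude.

A {\it comparator circuit} acts on a row of wires, each of which initially
holds a constant, an input bit, or a negated input bit. A gate replaces the
bits $a,b$ on two wires by $a\wedge b$ and $a\vee b$. Thus the circuit may be
deep, but it cannot copy an intermediate result. The class $\CC$ consists of
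the problems decided by uniform comparator circuits of polynomial size.

The place of matching within P has been studied for forty years. Karp, Upfal,
and Wigderson \cite{KUW} and Mulmuley, Vazirani, and Vazirani \cite{MVV} put
it in randomized $\NC$, also for unary weights. Chatterjee, Ghosh, Gurjar,
Raj, and Thierauf \cite{CGGRT} recently put bipartite matching in $\NC$. Mayr
and Subramanian \cite{MS,Sub} introduced $\CC$ and showed that stable marriage
and greedy maximal matching are complete for it. Cook, Filmus, and L\^e
\cite{CFL} gave oracle evidence that $\CC$ and $\NC$ are incomparable, and the
generic simulation of $\NC$ yields only comparator circuits of
quasi-polynomial size. They asked whether matching, in bipartite or in general
graphs, belongs to $\CC$. Less is known for numbers written in binary. Maximum
flow is then P-complete \cite{GSS}. Weighted matching is $\CC$-hard, and its
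classification is a long-standing open problem \cite{GHR,MVV}. To our
knowledge, P-completeness had not been ruled out even for the weights that
define the lexicographically first perfect matching.

We prove the following for bipartite graphs.
\begin{enumerate}
\item Maximum matching is in $\CC$, also for unary weights
(Theorems~\ref{thm-circuit} and~\ref{thm-weighted}).
\item Finding the lexicographically first perfect matching is $\CC$-complete
(Theorem~\ref{thm-lex}).
\item The assignment problem with binary weights and inverse-polynomial margin
is $\CC$-complete (Theorems~\ref{thm-assign} and~\ref{thm-lex}). Random
relative noise of inverse-polynomial size creates such a margin with high
probability (Theorem~\ref{thm-noise}).
\item For arbitrary positive binary weights, it is $\CC$-complete to find a
matching that is optimal after each weight is changed by a factor of at most
$1+1/K$, where $K$ is given in unary (Theorem~\ref{thm-weighted}).
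\end{enumerate}
Hence the problems in items 2--4 are not P-complete unless $\CC={\rm P}$, and
are not in $\NC$ unless $\CC\subseteq\NC$. We do not settle the question of
\cite{CFL} for nonbipartite graphs, and we do not classify exact weighted
matching on instances whose margin is superpolynomially small.

Our starting point is the unfolded graph, with which Kao, Lam, Sung, and Ting
\cite{KLST} first proved their decomposition theorem. It replaces a weighted
edge by unweighted copies, one for each way of dividing the weight between the
two ends. We let the nodes rank these copies and take a stable matching. This
step has close precedents. Crawford and Knoer \cite{CK} ran deferred
acceptance over discrete salaries, and the auctions of \cite{Ber,DGS} are
similar. Kavitha \cite{Kav} obtained maximum matchings from deferred
acceptance with many levels. Item 1 can also be derived by combining these
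constructions with \cite{Sub}, although we have not seen this consequence
recorded. A uniform price step, however, needs exponentially many copies for
binary weights. Items 2--4 rest on two further ideas. The first is to unfold
at the scale of every weight at once. The second is to {\it anchor} the prices
at one node. An anchored computation may err elsewhere, but it finds the
correct partner of its anchor, and all anchors can be tried in parallel.

Section~\ref{sec-unfold} gives the unfolding theorem and a circuit for
$\mm(G)$. Section~\ref{sec-weighted} treats positive binary weights.
Section~\ref{sec-perfect} introduces anchors and deals with perfect matchings.

\section{The unfolding theorem}\label{sec-unfold}
In \S\ref{sec-circuit}, we formulate the theorem and derive from it a
comparator circuit for $\mm(G)$. The theorem is proved in \S\ref{sec-proof}.
All weights are positive until \S\ref{sec-perfect}.

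\subsection{A circuit for computing $\mm(G)$}\label{sec-circuit}
A function is {\it $\CC$-computable} if its output has polynomial length and
the problem of finding a specified output bit is in $\CC$. A search problem is
{\it $\CC$-complete} if some $\CC$-computable function solves it and every
function that solves it is $\CC$-hard. Reductions use logarithmic space.

When $X$ and $Y$ are linearly ordered, the {\it greedy matching} is formed by
giving each $x\in X$ in turn its first unmatched neighbor, if there is one.

\begin{fact}[see \cite{CFL,MS}]\label{fact-cc}\
\begin{enumerate}
\item Evaluating a given wire of a given comparator circuit on a given input
is $\CC$-complete. The class $\CC$ is closed under logspace many-one
reductions.
\item The $\CC$-computable functions include the logspace functions and are
closed under composition.
\item Deciding whether a given edge lies in the greedy matching of a bipartite
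graph is $\CC$-complete.
\end{enumerate}
\end{fact}

A {\it ranked graph} is a bipartite multigraph in which every edge has a
numerical {\it worth} to each of its two ends. We call its edges {\it copies}.
A node ranks its copies in decreasing order of worth, with ties broken by a
fixed numbering. A matching $S$ is {\it stable} if every copy $c\notin S$ has
an end that is matched in $S$ by a copy which it ranks above $c$.

For an integer $K\ge1$, the {\it $K$-fold unfolded graph} $\phi_K(G)$ is the
following ranked graph.
\begin{itemize}
\item Its nodes are those of $G$.
\item Each edge $xy$ with $x\in X$ has $K$ copies. For $1\le i\le K$, the
$i$th copy is worth $i\,w(xy)$ to $x$ and $(K+1-i)\,w(xy)$ to $y$.
\end{itemize}
The $i$th copy corresponds to the edge $x^iy^{K+1-i}$ that \cite{KLST} creates
for an edge of weight $K$. There the superscripts name distinct nodes, whereas
here they determine ranks.

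As an example, let $G$ be a path of three edges of weight one. For $K=1$, the
middle edge alone is stable if the ties favor it. For $K=2$, neither of its
copies is stable alone: one end receives only $1$, and the outer edge at that
end has a copy worth $2$ to it.

We can now state the unfolding theorem.

\begin{theorem}\label{thm-unfold}
Let $S$ be a stable matching of $\phi_K(G)$, and let $M$ consist of the edges
of $G$ that have a copy in $S$. Put $w'(e)=(1+1/K)w(e)$ for $e\in M$ and
$w'(e)=w(e)$ otherwise. Then $M$ is a maximum weight matching for $w'$. In
particular, $\mwm(G)\le(1+1/K)w(M)$.
\end{theorem}
\begin{proof}
The proof is given in \S\ref{sec-proof}.
\end{proof}

To use Theorem~\ref{thm-unfold}, we need stable matchings of multigraphs. We
compute them by deferred acceptance \cite{GS} in the fixed-point form of
Fleiner \cite{Fle}. That comparator circuits can find stable matchings is due
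to Subramanian \cite{Sub}; we include a direct circuit for completeness.

Let $H$ be a ranked graph with $\mu$ copies. Call its two sides left and
right; in $\phi_K(G)$ the left side is $X$. For a set $R$ of copies, $\add(R)$
is obtained by inserting, at each left node, the best copy not in $R$, if any.
For a set $P$ of copies, $\drop(P)$ is obtained by deleting, at each right
node, the best copy in $P$, if any.

\medskip
\noindent{\bf Procedure} \compstable$(H)$
\begin{enumerate}
\item Set $R=\emptyset$.
\item Repeat $\mu+1$ times: set $P=\add(R)$, and then set $R=\drop(P)$.
\item Return $P-R$.
\end{enumerate}

\begin{lemma}\label{lem-stable}
\compstable$(H)$ returns a stable matching. Steps 1 and 2 can be carried out
by $2\mu(\mu+1)$ comparator gates, and the output is a $\CC$-computable
function of $H$.
\end{lemma}
\begin{proof}
We keep one wire per copy, which records whether the copy is in the current
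set. To perform $\add$ at a left node, take a fresh wire holding $1$ and
compare it with the wires of the node's copies, from best to worst. Each gate
leaves the OR on the wire of the copy and the AND on the fresh wire. This
changes the first $0$ to $1$ and leaves the other copies as they were. To
perform $\drop$ at a right node, use a fresh wire holding $0$ and exchange the
roles of AND and OR. This changes the first $1$ to $0$. An iteration thus
takes $2\mu$ gates. The circuit can be written down in logarithmic space. By
Fact~\ref{fact-cc}, the final sets $P$ and $R$, and hence $P-R$, are
$\CC$-computable.

Since the gates are monotone, so are $\add$ and $\drop$. The successive values
of $R$ start from $\emptyset$ and therefore form an increasing chain. The
chain can grow at most $\mu$ times, and it is constant once it fails to grow.
So the final sets satisfy both $P=\add(R)$ and $R=\drop(P)$.

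Let $S=P-R$. By the first equation, $S$ consists of the best copy outside $R$
at each left node that has one. By the second, $S$ consists of the best copy
in $P$ at each right node that has one. Hence $S$ is a matching. Consider a
copy $c\notin S$. If $c\notin R$, its left end holds a better copy in $S$. If
$c\in R$, then $c\in P$, and its right end holds a better copy in $S$. Thus
$S$ is stable.
\end{proof}

\begin{theorem}\label{thm-circuit}
For every $s$, there is a comparator circuit with $O(s^6)$ gates that outputs
$\mm(G)$ in unary, given the adjacency matrix of any $G$ with $|X|=|Y|=s$. The
circuit is constructible in $O(\log s)$ space. Consequently, maximum bipartite
matching is in $\CC$.
\end{theorem}
\begin{proof}
Give all edges weight one and put $K=s+1$. Take the circuit of
Lemma~\ref{lem-stable} for the $K$-fold unfolding of the complete bipartite
graph on $X$ and $Y$, so that $\mu=s^2(s+1)$. Let $z_e$ be the input bit of
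the edge $e$. Before each $\add$, replace the bit of every copy of $e$ by its
OR with $\neg z_e$. Before each $\drop$, replace it by its AND with $z_e$.
Each replacement uses one gate and one fresh input wire.

Both operations now pass over the copies of absent edges. The remaining wires
evolve as in \compstable$(\phi_K(G))$, where extra iterations change nothing.
Let $M$ be the resulting matching of $G$. Since $|M|<K$,
Theorem~\ref{thm-unfold} gives $\mm(G)<|M|+1$, so $|M|=\mm(G)$. In the last
$\drop$, the fresh wire of $y\in Y$ ends with $1$ exactly when $y$ is matched.
Sorting these $s$ wires with $O(s^2)$ gates yields $|M|$ in unary.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-unfold}}\label{sec-proof}
We read a cover of the edges off the stable matching. For a matched node $u$,
let $C(u)$ be the worth to $u$ of its copy in $S$. For an unmatched node, let
$C(u)=0$. We claim that
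\begin{equation}\label{eq-cover}
 C(x)+C(y)\ \ge\ K\,w'(xy)\qquad\mbox{for every edge } xy.
\end{equation}

{\it Case 1:} $xy\in M$. The two worths of any copy of $xy$ add up to
$(K+1)w(xy)$, so (\ref{eq-cover}) holds with equality.

{\it Case 2:} $xy\notin M$. Let $j=\lfloor C(x)/w(xy)\rfloor\ge0$. If $j\ge
K$, we are done. Otherwise, consider the $(j+1)$st copy of $xy$. It is not in
$S$, and it is worth more than $C(x)$ to $x$. By stability, $y$ holds a copy
that it ranks higher, so $C(y)\ge(K-j)w(xy)$. Adding $C(x)\ge j\,w(xy)$ gives
(\ref{eq-cover}).

Since $C$ is nonnegative and vanishes on unmatched nodes, every matching $M'$
satisfies
\[
 K\,w'(M')\ \le\ \sum_{u\in X\cup Y}C(u)\ =\ K\,w'(M).
\]
Thus $M$ is optimal for $w'$. As $w\le w'$, we also get $\mwm(G)\le
w'(M)=(1+1/K)w(M)$. \qed

\section{Construct a matching for binary weights}\label{sec-weighted}
The graph $\phi_K(G)$ has $Km$ copies however large the weights are, and the
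circuit sees the weights only through the rankings. This leads to the
following procedure.

\medskip
\noindent{\bf Procedure} \compmatch$(G,K)$
\begin{enumerate}
\item Build $\phi_K(G)$ and sort the copies at each node.
\item Let $S=\compstable(\phi_K(G))$.
\item Return the edges of $G$ that have a copy in $S$.
\end{enumerate}

Our hardness proofs use the familiar encoding of an order by geometric
weights.

\begin{lemma}\label{lem-lex}
Let $w(e_i)=3^{m-i}$ for all $i$, and let $w\le w'\le2w$. Let $A$ and $B$ be
distinct edge sets such that the lowest-numbered edge $e$ of $A\sd B$ lies in
$A$. Then $w(A)-w(B)\ge w(e)/2$ and $w'(A)>w'(B)$.
\end{lemma}
\begin{proof}
The edges after $e$ have total weight $(w(e)-1)/2$ under $w$, and hence at
most $w(e)-1$ under $w'$.
\end{proof}

\begin{theorem}\label{thm-weighted}\
\begin{enumerate}
\item Given positive weights $w$ in binary and $K$ in unary, it is
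$\CC$-complete to find a matching that has maximum weight for some $w'$ with
$w\le w'\le(1+1/K)w$.
\item Given positive weights in unary, a maximum weight matching is
$\CC$-computable.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement 1. Step 1 of \compmatch\ compares numbers of the form $i\,w(e)$,
which takes logarithmic space. By Lemma~\ref{lem-stable} and
Fact~\ref{fact-cc}, the procedure is $\CC$-computable. It is correct by
Theorem~\ref{thm-unfold}.

For hardness, take an instance of the greedy matching problem. Number the
edges $xy$ by $x$ first and by $y$ second, and use the weights of
Lemma~\ref{lem-lex}. Let $A$ be the greedy matching and $B$ any other
matching. The lowest-numbered edge of $A\sd B$ lies in $A$. Otherwise it would
be disjoint from all earlier edges of $A$, and the greedy rule would have
chosen it. By Lemma~\ref{lem-lex}, $A$ is the only valid answer.

Statement 2. Take $K=w(E)+1$. The matching $M$ returned satisfies $\mwm(G)\le
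w(M)+w(M)/K<w(M)+1$, and the weights are integers.
\end{proof}

In the terminology of Makarychev and Makarychev \cite{MM}, Statement 1
provides a $(1+1/K)$-certified solution. This is stronger than approximating
the total weight, because the light edges must be chosen correctly as well.

\section{Maximum weight perfect matchings}\label{sec-perfect}
From now on, the weights may have either sign, $|X|=|Y|=s$, and $G$ has a
perfect matching. The last condition can be tested by
Theorem~\ref{thm-circuit}.

The usual way to force a perfect matching is to add a large constant to every
weight. It does not help here, since the error allowed in
Theorem~\ref{thm-weighted} would then exceed the small weights. The difficulty
is that the dual values at the ends of a light edge may be huge, and we do not
know near which values to unfold that edge finely. In \S\ref{sec-anchor}, we
fix the dual value of one node at zero and unfold finely around zero. In
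\S\ref{sec-assign}, we let this node vary to solve the assignment problem.

\subsection{Anchored graphs}\label{sec-anchor}
Fix an integer $K\ge1$. The set of {\it prices} is
\[
 L=\bigl\{\, i\,|w(e)|/K \ \bigm|\ e\in E,\ i\in\mathbb Z,\ |i|\le4sK \,\bigr\}.
\]
For a node $r\in Y$, the {\it anchored graph} $\phi_K(G,r)$ is the following
ranked graph.
\begin{itemize}
\item Its left side is $X$. Its right side consists of $Y-\{r\}$ and a new
node $r_x$ for each neighbor $x$ of $r$.
\item Each edge $xy$ with $y\ne r$ has one copy for each $q\in L$. This copy
is worth $w(xy)-q$ to $x$ and $q$ to $y$.
\item Each edge $xr$ has a single copy, which joins $x$ to $r_x$. It is worth
$w(xr)$ to $x$ and $0$ to $r_x$.
\end{itemize}
There are $O(m^2sK)$ copies. A worth may be negative; in the definition of
stability, a node still prefers any copy to being unmatched.

Let $S$ be a stable matching of $\phi_K(G,r)$. For a matched node $x\in X$,
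let $f(x)\in Y$ be its partner, where $f(x)=r$ if the partner is $r_x$. Each
node other than $r$ has at most one preimage under $f$. Put $p(r)=0$. For
$y\ne r$, let $p(y)$ be the worth to $y$ of its copy in $S$, or $-\infty$ if
$y$ is unmatched.

The next lemma carries an upper bound on $p$ along two edges of an alternating
path. It applies at the scale of any weight.

\begin{lemma}\label{lem-step}
Let $\sigma=|w(e)|$ for some edge $e$. Let $xy$ be an edge with $x\in X$, and
let $t$ be a real number with $p(y)\le t$ and $-4s\sigma\le t<4s\sigma$. Then
$x$ is matched in $S$, and $y'=f(x)$ satisfies
\[
 p(y')\ \le\ t+\sigma/K+w(xy')-w(xy).
\]
\end{lemma}
\begin{proof}
If $x$ is matched, its copy is worth $w(xy')-p(y')$ to it. So it suffices to
show that $x$ holds a copy worth at least $w(xy)-t-\sigma/K$.

{\it Case 1:} $y=r$. The copy $xr_x$ is the only one at $r_x$. By stability,
$x$ holds this copy or one that it ranks higher. Its worth to $x$ is thus at
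least $w(xy)$, which is enough because $t\ge p(r)=0$.

{\it Case 2:} $y\ne r$. Let $q$ be the least integer multiple of $\sigma/K$
that exceeds $t$. Then $q\le t+\sigma/K$ and $|q|\le4s\sigma$, so $q\in L$.
Since $q>p(y)$, the copy of $xy$ with price $q$ is not in $S$, and $y$ does
not hold a better one. By stability, $x$ holds a copy worth at least
$w(xy)-q$.
\end{proof}

We apply Lemma~\ref{lem-step} twice, first at the largest scale and then at
the scale of a single cycle.

\begin{lemma}\label{lem-anchor}\
\begin{enumerate}
\item The map $f$ is a bijection from $X$ to $Y$. Hence the edges $xf(x)$ form
a perfect matching $M$ of $G$.
\item Let $M'$ be a perfect matching in which $r$ has a different partner than
in $M$. Let $Z$ be the cycle of $M\sd M'$ through $r$, and let
$\sigma=\max_{e\in Z}|w(e)|$. Then
\[
 w(Z\cap M')-w(Z\cap M)\ \le\ s\sigma/K .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
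Statement 1. As $|X|=|Y|$, it suffices to show that every node of $Y$ is a
value of $f$. Suppose that $y_0$ is not. Let $N=\max_e|w(e)|$. Put $t_0=0$ if
$y_0=r$, and $t_0=-4sN$ otherwise. In both cases $p(y_0)\le t_0$. Put
$t_i=t_0+3iN$, so that $-4sN\le t_i<4sN$ for $0\le i\le s$.

Fix any perfect matching of $G$. Given $y_i$ with $i<s$ and $p(y_i)\le t_i$,
let $x_i$ be the partner of $y_i$ in that matching. By Lemma~\ref{lem-step}
with $\sigma=N$, the node $y_{i+1}=f(x_i)$ exists, and
$p(y_{i+1})\le t_i+N/K+2N\le t_{i+1}$. This defines $y_1,\ldots,y_s$.

None of $y_1,\ldots,y_s$ equals $r$. If $y_0=r$, the reason is that $r$ is not
a value of $f$. If $y_0\ne r$, the reason is that $p(y_i)\le t_s=-sN<p(r)$.

Among the $s+1$ nodes $y_0,\ldots,y_s$, two coincide. Choose $i<j$ with
$y_i=y_j$ and $j$ least. Since $y_0$ is not a value of $f$, we have $i\ge1$.
Then $y_i\ne r$ has only one preimage, so $x_{i-1}=x_{j-1}$. It follows that
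$y_{i-1}=y_{j-1}$, contrary to the choice of $j$.

Statement 2. Write $Z$ as $y_0,x_0,y_1,x_1,\ldots,y_k$, where $y_0=y_k=r$,
$k\le s$, $x_iy_i\in M'$, and $y_{i+1}=f(x_i)$. This time define
\[
 t_0=0,\qquad t_{i+1}=t_i+\sigma/K+w(x_iy_{i+1})-w(x_iy_i).
\]
All edges in this recurrence lie on $Z$, so $|t_i|\le3i\sigma<4s\sigma$. We
have $p(y_0)=t_0$, and Lemma~\ref{lem-step} gives $p(y_i)\le t_i$ for all
$i\le k$ by induction. Therefore
\[
 0=p(y_k)\ \le\ t_k=k\sigma/K+w(Z\cap M)-w(Z\cap M').\qedhere
\]
\end{proof}

The error in Statement 2 depends only on the weights on $Z$, even if the rest
of $G$ is far heavier. No such bound is claimed for cycles that avoid $r$.

\subsection{An algorithm for maximum weight perfect matchings}\label{sec-assign}
In view of Lemma~\ref{lem-anchor}, we keep just one edge from each anchored
graph.

\medskip
\noindent{\bf Procedure} \compassign$(G,K)$
\begin{enumerate}
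\item For every $r\in Y$, build $\phi_K(G,r)$ and sort the copies at each
node.
\item For every $r\in Y$, let $S_r=\compstable(\phi_K(G,r))$.
\item Return the set of all edges $xr$ such that $xr_x\in S_r$.
\end{enumerate}

\begin{theorem}\label{thm-assign}
For weights in binary and $K$ in unary, \compassign$(G,K)$ is
$\CC$-computable. If $G$ has margin $\delta$ and $K>s/\delta$, it returns the
maximum weight perfect matching of $G$.
\end{theorem}
\begin{proof}
After multiplication by $K$, every worth is an integer of the form $i|w(e)|$
or $Kw(e')-i|w(e)|$ with $|i|\le4sK$. So Step 1 takes logarithmic space. No
call in Step 2 depends on another. The first claim now follows from
Lemma~\ref{lem-stable} and Fact~\ref{fact-cc}.

Let $M^*$ be the matching in the definition of the margin. Since the weights
are nonzero, it is the unique optimum. Fix $r$, and let $M$ be the perfect
matching that Lemma~\ref{lem-anchor} obtains from $S_r$. Step 3 returns
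exactly one edge at $r$, namely the edge of $M$. Suppose that this edge is not
in $M^*$, and take $Z$ and $\sigma$ as in Lemma~\ref{lem-anchor}(2) with
$M'=M^*$. The perfect matching $M^*\sd Z$ differs from $M^*$ exactly on $Z$.
Hence
\[
 \delta\sigma\ \le\ w(M^*)-w(M^*\sd Z)\ =\ w(Z\cap M^*)-w(Z\cap M)\ \le\
 s\sigma/K,
\]
which contradicts $K>s/\delta$. As $r$ was arbitrary, the output is $M^*$.
\end{proof}

The first consequence needs no assumption on the instance.

\begin{theorem}\label{thm-lex}
Finding the lexicographically first perfect matching of a bipartite graph is
$\CC$-complete. So is the assignment problem with binary weights and margin
$n^{-c}$, for every fixed integer $c\ge1$.
\end{theorem}
\begin{proof}
Set $w(e_i)=3^{m-i}$. By Lemma~\ref{lem-lex}, $G$ has margin $1/2$, and its
optimum is the lexicographically first perfect matching. Thus the first
problem reduces to the second. The second is $\CC$-computable by
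Theorem~\ref{thm-assign} with $K=n^{c+1}$. It remains to show that the first
is $\CC$-hard.

Take an instance of the greedy matching problem with $a$ left nodes and $b$
right nodes. Append $b$ new left nodes and $a$ new right nodes to the two
orders, and join each new node to every node on the other side. Number the
edges $xy$ by $x$ first and by $y$ second. The lexicographically first perfect
matching gives each $x$ in turn its first unmatched neighbor for which the
choices so far extend to a perfect matching.

For an old node $x$, this last condition is always met: the remaining old left
nodes can take new right nodes, and the new left nodes can take whatever is
left. So $x$ receives its first unmatched old neighbor if it has one, and a
new node otherwise. The old edges chosen are therefore those of the greedy
matching, and Fact~\ref{fact-cc}(3) applies.
\end{proof}

The second consequence concerns arbitrary weights under slight noise. The
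proof adapts the isolation argument of Mulmuley, Vazirani, and Vazirani
\cite{MVV}; see also Beier and V\"ocking \cite{BV}. Each edge is isolated at
the scale of its own weight. The resulting margin is a form of the
perturbation stability of Bilu and Linial \cite{BL}.

\begin{theorem}\label{thm-noise}
Let $D$ and $Q$ be positive integers. Let $\tilde w(e)=(D+\xi_e)\,w(e)$, where
the $\xi_e$ are independent and uniform in $\{0,\ldots,Q-1\}$. With
probability at least $1-m/Q$, the graph $G$ with weights $\tilde w$ has margin
$1/(2(D+Q))$. In that event, \compassign\ with $K=2s(D+Q)+1$ returns the exact
optimum for $\tilde w$.
\end{theorem}
\begin{proof}
Consider an edge $e$ that lies in some but not all perfect matchings. Let
$g_e$ be the largest $\tilde w$-weight of a perfect matching that contains
$e$, minus the largest $\tilde w$-weight of one that avoids $e$. Once the
other weights are fixed, $g_e$ equals $\tilde w(e)$ plus a constant. Its $Q$
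possible values are spaced $|w(e)|$ apart, so at most one of them has absolute
value below $|w(e)|/2$. Hence, with probability at least $1-m/Q$, all such
edges satisfy
\[
 |g_e|\ \ge\ \frac{|w(e)|}{2}\ \ge\ \frac{|\tilde w(e)|}{2(D+Q)} .
\]

Let $M^*$ be optimal for $\tilde w$, let $M$ be another perfect matching, and
let $e\in M\sd M^*$. One of the two maxima that define $g_e$ equals $\tilde
w(M^*)$, and the other lies between $\tilde w(M)$ and $\tilde w(M^*)$. So
$\tilde w(M^*)-\tilde w(M)\ge|g_e|$. This proves the margin, and
Theorem~\ref{thm-assign} gives the last claim.
\end{proof}

Apart from the common factor $D$, the noise changes each weight by a fraction
less than $Q/D$. Both $Q/D$ and the failure probability $m/Q$ can be made
smaller than any given inverse polynomial while $K$ stays polynomial. The
noise does not remove the hardness: for $Q\le D$, Lemma~\ref{lem-lex} shows
that it leaves the optimum of the instances in Theorem~\ref{thm-lex}
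unchanged.

\end{document}
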